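\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\g{{\bf g}}

\begin{document}

\title[Sharp Extinction Times for the Total Variation Flow]{\bf Sharp Extinction Time Estimates for the Total Variation Flow in Metric Random Walk Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random walk, Total variation flow, Extinction time, Meyer norm, Cheeger constant, Weighted graphs.\\
\indent 2020 {\it Mathematics Subject Classification:} 35R02, 35B40, 05C21, 47J35.}

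\begin{abstract}
In this paper we compare the time $T^*$ that the Total Variation Flow (TVF) in a metric random walk space needs to reach the mean of the initial datum with the Meyer norm $N$ of the centred datum. Maz\'on, Solera and Toledo proved that $T^*\ge N$, and that $T^*$ is finite under a $2$-Poincar\'e inequality. We obtain the reverse inequalities with their best constants. If the Cheeger constant $h$ is positive, which is necessary and sufficient for the extinction of all bounded data, then $T^*\le(2/\sqrt h-1)N$. In a connected graph with $n$ vertices, $T^*\le(2^{n-1}-1)N$ whatever the weights are, and the same bound holds for the gradient flow of any norm in dimension $n-1$. Without any Poincar\'e inequality, the $L^p$ distance to the mean decays at least by the factor $N/(N+t)$, which is optimal for $p=1$ and $p=\infty$, but $T^*$ may be infinite while $N$ is finite.
\end{abstract}

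\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Preliminaries}

In a metric random walk space $[X,d,m]$, each point $x$ of a metric space carries a probability measure $m_x$, the law of a jump starting at $x$. Weighted graphs, Markov chains and nonlocal models with an integrable kernel fit into this framework. The Total Variation Flow (TVF) in these spaces was introduced by Maz\'on, Solera and Toledo in \cite{MST}, motivated by the graph and nonlocal versions of the denoising model of Rudin, Osher and Fatemi (\cite{ROF}).

Suppose that the space is connected and has a finite reversible measure $\nu$. Then the solution $u(t)$ converges to the mean $\overline{u_0}$ of the initial datum. Let $T^*(u_0)\in[0,\infty]$ be the time at which this value is reached, and let $f:=u_0-\overline{u_0}$. According to \cite[Theorems 4.8 and 4.9]{MST},
\begin{equation}\label{known}
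\|f\|_{m,*}\le T^*(u_0)\le\frac{\|f\|_2}{\lambda_2},
\end{equation}
where $\|\cdot\|_{m,*}$ is the Meyer norm (\cite{Meyer}), dual to the total variation, and $\lambda_2$ is the best constant in the $2$-Poincar\'e inequality. This gives extinction in finite time in finite graphs (\cite[Theorem 4.11]{MST}). Under the weaker $1$-Poincar\'e inequality, \cite[Theorem 4.3]{MST} gives a decay of order $1/t$ in $L^1$, extending \cite[Theorem 7.11]{AMRT}.

Bounds like \eqref{known} hold for general one-homogeneous functionals, see Bungert, Burger, Chambolle and Novaga \cite{BBCN} and Bungert and Burger \cite{BB}. The $2$-Poincar\'e inequality is also the hypothesis of the extinction result for perturbed $1$-Laplacians in \cite[Theorem 3.5]{GMT}. However, this inequality forces $\nu$ to consist of finitely many atoms (Remark \ref{finite}), and even then the two sides of \eqref{known} need not be comparable uniformly in the weights. The left hand side is the natural time scale of the datum: it is the least regularization parameter for which the Rudin--Osher--Fatemi minimizer is constant. It equals $T^*(u_0)$ when the velocities of the flow are eigenfunctions (\cite[Section 6]{BBCN}), but in general graphs the flow and the minimization problem are different (\cite{KSS}).

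Our purpose is to determine how far $T^*(u_0)$ can be from $N:=\|f\|_{m,*}$. In Section \ref{sec2} we show that, with no Poincar\'e inequality, if $0<N<\infty$ then
\begin{equation}\label{main1}
\|u(t)-\overline{u_0}\|_p\le\frac{N}{N+t}\,\|f\|_p,\qquad 1\le p\le\infty .
\end{equation}
If the $1$-Poincar\'e inequality holds, that is, if the Cheeger constant $h$ is positive, then every bounded datum is extinguished in finite time and
\begin{equation}\label{main2}
N\le T^*(u_0)\le 2\sqrt{\frac{N\|f\|_\infty}{h}}-N\le\Big(\frac{2}{\sqrt h}-1\Big)N .
\end{equation}
Both results come from Theorem \ref{general}, which also implies the upper bound in \eqref{known}. In Section \ref{sec3} we prove that, in any connected weighted graph with $n$ vertices,
\begin{equation}\label{main3}
N\le T^*(u_0)\le(2^{n-1}-1)N .
\end{equation}
This is a particular case of a theorem on the gradient flow of an arbitrary norm. Finally, in Section \ref{sec4} we solve the TVF explicitly in a family of weighted paths. We deduce that \eqref{main3} is optimal for every $n$, that \eqref{main2} is optimal for every $h$, that \eqref{main1} is optimal for every $t$ when $p=1$ or $p=\infty$, and that $N<\infty$ does not imply $T^*(u_0)<\infty$.

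\subsection{The Total Variation Flow}
We use the setting of \cite{MST}. Throughout the paper, $[X,d,m]$ is an $m$-connected metric random walk space with an invariant and reversible measure $\nu$ such that $\nu(X)<\infty$. We write $\|\cdot\|_p$ for the norm of $L^p(X,\nu)$ and $\overline\psi$ for the mean of $\psi$. The total variation and the perimeter are
$$TV_m(\psi):=\frac12\int_X\int_X|\psi(y)-\psi(x)|\,dm_x(y)\,d\nu(x),\qquad P_m(A):=TV_m(\chi_A).$$
We call a measurable set $A$ {\it nontrivial} if $0<\nu(A)<\nu(X)$. For such sets, $0<P_m(A)\le\min\{\nu(A),\nu(X\setminus A)\}$, the first inequality being the $m$-connectedness. The $m$-Cheeger constant is
$$h=h_m(X):=\inf_{A\text{ nontrivial}}\frac{P_m(A)}{\min\{\nu(A),\nu(X\setminus A)\}}\in[0,1].$$
Let $\lambda_p$ be the largest constant such that $\lambda_p\|\psi-\overline\psi\|_p\le TV_m(\psi)$ for all $\psi\in L^p(X,\nu)$. The {\it $p$-Poincar\'e inequality} is the statement $\lambda_p>0$. By \cite{MST0} (see also \cite[Section 6.1]{MST}), $h$ is the best constant in the inequality with $p=1$ and a median $\mu$ of $\psi$ in place of $\overline\psi$. Since $\|\psi-\mu\|_1\le\|\psi-\overline\psi\|_1\le2\|\psi-\mu\|_1$, we have $\lambda_1>0$ if, and only if, $h>0$.

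A weighted graph has symmetric weights $w_{xy}\ge0$, with $\nu(\{x\})=\sum_yw_{xy}$ and $m_x(\{y\})=w_{xy}/\nu(\{x\})$. As in \cite{MST}, loops are allowed.

The TVF is the gradient flow of $TV_m$ in $L^2(X,\nu)$. By \cite[Theorems 3.3 and 3.8]{MST}, for $u_0\in L^2(X,\nu)$ the solution $u(t)=e^{t\Delta_1^m}u_0$ is the unique function in $W^{1,1}(0,T;L^2(X,\nu))$, $T>0$, such that $u(0)=u_0$ and, for a.e. $t$, there is an antisymmetric $\g_t$ with
\begin{equation}\label{flow}
u'(t)(x)=\int_X\g_t(x,y)\,dm_x(y),\qquad \g_t(x,y)\in{\rm sign}\big(u(t)(y)-u(t)(x)\big)
\end{equation}
almost everywhere. Here ${\rm sign}(0)=[-1,1]$. The flow is a contraction in every $L^p(X,\nu)$, commutes with the addition of constants, and preserves the mean (\cite[Theorem 3.8 and Proposition 3.10]{MST}). We always write
$$f:=u_0-\overline{u_0},\qquad v(t):=e^{t\Delta_1^m}f=u(t)-\overline{u_0},\qquad T^*(u_0):=\inf\{t\ge0: v(t)=0\}.$$

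\subsection{The Meyer Norm}
For $f\in L^2(X,\nu)$ with zero mean,
$$\|f\|_{m,*}:=\sup\Big\{\int_Xf\psi\,d\nu\ :\ \psi\in L^2(X,\nu),\ TV_m(\psi)\le1\Big\}\in[0,\infty].$$
We have $\int_Xf\psi\,d\nu=\int_\R\int_{\{\psi>c\}}f\,d\nu\,dc$, and $TV_m(\psi)=\int_\R P_m(\{\psi>c\})\,dc$ by the coarea formula (\cite[Theorem 2.7]{MST}). Hence
\begin{equation}\label{sets}
\|f\|_{m,*}=\sup_{A\text{ nontrivial}}\frac{1}{P_m(A)}\int_Af\,d\nu .
\end{equation}
Using this for $A$ and $X\setminus A$, together with $P_m(A)\le\nu(A)$, we get
\begin{equation}\label{sup}
\|f\|_\infty\le\|f\|_{m,*}.
\end{equation}

\section{Asymptotic Behaviour of the TVF and the $m$-Cheeger Constant}\label{sec2}

We will compare the mass concentration of $v(t)$ with that of a multiple of $f$. Comparison of concentrations is a classical tool in nonlinear diffusion (see \cite{Vazquez}). We also use that the Meyer norm of the solution grows at most linearly in time. A growth estimate for a weak norm was used by Giga and Kohn in \cite{GK} to bound extinction times of fourth order flows.

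\begin{definition}
For $f,g\in L^2(X,\nu)$ with zero mean, we write $g\prec f$ if
$$\int_X(g-c)^+d\nu\le\int_X(f-c)^+d\nu\quad\hbox{for all }c\in\R .$$
For $0\le a\le\nu(X)$ we set
$$K_f(a):=\inf_{c\in\R}\Big(ca+\int_X(f-c)^+d\nu\Big),\qquad M(f):=\sup_{A\text{ nontrivial}}\frac{K_f(\nu(A))}{P_m(A)} .$$
\end{definition}

Recall that $K_f(a)=\int_0^af^*(s)\,ds$, where $f^*$ is the nonincreasing rearrangement of $f$ on $(0,\nu(X))$. The relation $\prec$ is transitive and is preserved under multiplication by nonnegative constants. Moreover, $g\prec\theta f$ with $\theta>0$ implies $M(g)\le\theta M(f)$.

If $g\prec f$, then also $-g\prec-f$, because the means vanish. Thus $\int_X(|g|-c)^+d\nu\le\int_X(|f|-c)^+d\nu$ for $c\ge0$. Taking $c=0$, taking $c=\|f\|_\infty$, or integrating against $c^{p-2}dc$, we obtain
\begin{equation}\label{norms}
g\prec f\ \Longrightarrow\ \|g\|_p\le\|f\|_p,\qquad1\le p\le\infty .
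\end{equation}

\begin{lemma}\label{boundsM}
Let $f\in L^2(X,\nu)$ have zero mean. Then $\|f\|_{m,*}\le M(f)$. Furthermore, with $\kappa:=\inf\{P_m(A):A\text{ nontrivial}\}$,
$$M(f)\le\frac{\|f\|_\infty}{h},\qquad M(f)\le\frac{\|f\|_1}{2\kappa},\qquad M(f)\le\frac{\|f\|_2}{\lambda_2},$$
whenever the corresponding denominator is positive.
\end{lemma}

\begin{proof}
Let $A$ be nontrivial and $a=\nu(A)$. Since $f\le c+(f-c)^+$, we have $\int_Af\,d\nu\le K_f(a)$, and the first assertion follows from \eqref{sets}. The choices $c=\pm\|f\|_\infty$ give $K_f(a)\le\|f\|_\infty\min\{a,\nu(X)-a\}$, and $c=0$ gives $K_f(a)\le\frac12\|f\|_1$. Finally,
$$K_f(a)=\int_0^{\nu(X)}f^*\Big(\chi_{(0,a)}-\frac{a}{\nu(X)}\Big)ds\le\|f\|_2\,\|\chi_A-\overline{\chi_A}\|_2\le\frac{\|f\|_2}{\lambda_2}P_m(A).$$
\end{proof}

\begin{lemma}\label{derivative}
Let $v(t)=e^{t\Delta_1^m}f$, where $f$ has zero mean.

\noindent (i) If $N:=\|f\|_{m,*}<\infty$, then $\int_Av(t)\,d\nu\le(N+t)P_m(A)$ for all $t\ge0$ and all measurable sets $A$.

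\noindent (ii) Let $\theta\in C^1([0,T])$ be positive, $z(t):=v(t)/\theta(t)$ and $c\in\R$. Then the function $\Phi(t):=\int_X(z(t)-c)^+d\nu$ is absolutely continuous and, with $A_t:=\{z(t)>c\}$,
$$\Phi'(t)=-\frac1{\theta(t)}\Big(P_m(A_t)+\theta'(t)\int_{A_t}z(t)\,d\nu\Big)\quad\hbox{for a.e. }t\in(0,T).$$
\end{lemma}

\begin{proof}
Let $t$ be such that \eqref{flow} holds. Since $\g_t$ is antisymmetric and $\nu$ is reversible and finite,
$$\int_Av'(t)\,d\nu=\int_A\int_{X\setminus A}\g_t(x,y)\,dm_x(y)\,d\nu(x).$$
This is at most $P_m(A)$, which together with \eqref{sets} gives (i). It equals $-P_m(A)$ if $A$ is a superlevel set of $v(t)$, because then $\g_t=-1$ a.e. on $A\times(X\setminus A)$.

As for (ii), $\Phi$ is absolutely continuous because so is $z:[0,T]\to L^1(X,\nu)$. Fix $t$ as above at which $\Phi$ and $z$ are differentiable. The function $s\mapsto\Phi(s)-\int_{A_t}(z(s)-c)\,d\nu$ is nonnegative and vanishes at $s=t$. Therefore $\Phi'(t)=\int_{A_t}z'(t)\,d\nu$, and it remains to use $z'=(v'-\theta'z)/\theta$.
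\end{proof}

\begin{theorem}\label{general}
Let $u_0\in L^2(X,\nu)$ and $f=u_0-\overline{u_0}$. Assume that $0<N:=\|f\|_{m,*}<\infty$, and let $M:=M(f)\in[N,\infty]$. Then $e^{t\Delta_1^m}u_0-\overline{u_0}\prec\Theta(t)f$ for all $t\ge0$, where
$$\Theta(t):=\begin{cases}\dfrac{N}{N+t}&\hbox{if }N+t\le\sqrt{NM},\\[10pt]
\dfrac{(2\sqrt{NM}-N-t)^+}{M}&\hbox{if }N+t>\sqrt{NM}.\end{cases}$$
In particular, \eqref{main1} holds and, if $M<\infty$,
\begin{equation}\label{TNM}
N\le T^*(u_0)\le2\sqrt{NM}-N\le M .
\end{equation}
\end{theorem}

\begin{proof}
{\it Step 1.} Apply Lemma \ref{derivative} with $\theta(t)=N/(N+t)$. Since $\theta'=-\theta/(N+t)$, for each $c\in\R$ we get
$$\Phi'(t)=-\frac1{\theta(t)}\Big(P_m(A_t)-\frac1{N+t}\int_{A_t}v(t)\,d\nu\Big)\le0 .$$
Hence $v(t)\prec\frac{N}{N+t}f$ for all $t\ge0$. By \eqref{norms}, this proves \eqref{main1}. It also proves the theorem when $M=\infty$.

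{\it Step 2.} We claim that, for any datum $f$ with zero mean and any $L\in(0,\infty)$,
\begin{equation}\label{linear}
M(f)\le L\ \Longrightarrow\ e^{t\Delta_1^m}f\prec(1-t/L)^+f\quad\hbox{for all }t\ge0 .
\end{equation}
For $0\le t<L$, let $\theta(t):=1-t/L$, $z(t):=v(t)/\theta(t)$ and
$$\delta(t):=\sup_{c\in\R}\Big(\int_X(z(t)-c)^+d\nu-\int_X(f-c)^+d\nu\Big).$$
Letting $c\to+\infty$ we see that $\delta\ge0$. Moreover, $\delta$ is continuous, since $\delta(0)=0$ and $|\delta(t)-\delta(s)|\le\|z(t)-z(s)\|_1$. For nontrivial $A$,
$$\int_Az(t)\,d\nu\le K_{z(t)}(\nu(A))\le K_f(\nu(A))+\delta(t)\le L\,P_m(A)+\delta(t),$$
and the resulting inequality is obvious for the other sets, because $z(t)$ has zero mean. Lemma \ref{derivative}~(ii) now gives, for each $c\in\R$,
$$\Phi'(t)=\frac1{L-t}\Big(\int_{A_t}z(t)\,d\nu-L\,P_m(A_t)\Big)\le\frac{\delta(t)}{L-t}\quad\hbox{for a.e. }t<L .$$
Integrating and taking the supremum in $c$, we obtain $\delta(t)\le\int_0^t\frac{\delta(s)}{L-s}\,ds$. By Gronwall's Lemma, $\delta=0$, which is \eqref{linear} for $t<L$. By \eqref{norms} and continuity, $v(L)=0$, and the claim follows.

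{\it Step 3.} Let $M<\infty$, $L:=\sqrt{NM}$ and $t_0:=L-N\ge0$. By Step 1, $v(t_0)\prec\frac NLf$, thus $M(v(t_0))\le NM/L=L$. Applying \eqref{linear} to the datum $v(t_0)$ we get, for $t\ge t_0$,
$$v(t)\prec\Big(1-\frac{t-t_0}{L}\Big)^+\frac NL\,f=\frac{(2L-N-t)^+}{M}\,f .$$
In particular, $T^*(u_0)\le2L-N$. The first inequality in \eqref{TNM} is that of \eqref{known}, and the last one is $(\sqrt M-\sqrt N)^2\ge0$.
\end{proof}

\begin{remark}\label{finite}
By Lemma \ref{boundsM}, \eqref{TNM} implies the upper bound in \eqref{known}. The latter gives information only in essentially finite spaces. Indeed, if $0<\nu(A)\le\nu(X)/2$, then
$$\lambda_2\sqrt{\nu(A)/2}\le\lambda_2\|\chi_A-\overline{\chi_A}\|_2\le P_m(A)\le\nu(A),$$
so $\nu(A)\ge\lambda_2^2/2$. Therefore, if $\lambda_2>0$, then $X$ is a finite union of atoms of $\nu$.
\end{remark}

For the local TVF, extinction in finite time goes back to \cite{ACDM}, and it is observed in \cite{BB} that boundedness of the datum may compensate for a lack of coercivity. In our setting we have the following characterization.

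\begin{corollary}\label{cheeger}
We have $T^*(u_0)<\infty$ for all $u_0\in L^\infty(X,\nu)$ if, and only if, $h>0$. In that case:

\noindent (i) $T^*(u_0)<\infty$ if, and only if, $u_0\in L^\infty(X,\nu)$, and then \eqref{main2} holds;

\noindent (ii) $\sup\{T^*(u_0):\|u_0-\overline{u_0}\|_\infty\le1\}=1/h$;

\noindent (iii) for all $u_0\in L^2(X,\nu)$, $t\ge0$ and $1\le p\le\infty$,
$$\big\|(|f|-t)^+\big\|_p\le\big\|e^{t\Delta_1^m}u_0-\overline{u_0}\big\|_p\le2\,\big\|(|f|-ht/2)^+\big\|_p .$$
\end{corollary}

\begin{proof}
On the Banach space of bounded functions with zero mean, the functional $f\mapsto P_m(A)^{-1}\int_Af\,d\nu$ has norm $\min\{\nu(A),\nu(X\setminus A)\}/P_m(A)$, attained at a function which is constant on $A$ and on $X\setminus A$. By \eqref{sets} and the lower bound in \eqref{known}, its absolute value at $f$ is at most $T^*(f)$. Hence the supremum in (ii) is at least $1/h$. Moreover, if $T^*$ is finite on all bounded data, the Banach--Steinhaus Theorem gives $h>0$.

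Assume now that $h>0$. For bounded data, Lemma \ref{boundsM}, \eqref{TNM} and \eqref{sup} give \eqref{main2} and $T^*(u_0)\le\|f\|_\infty/h$. Conversely, $\|f\|_\infty\le\|f\|_{m,*}\le T^*(u_0)$ for every datum. This proves the equivalence, (i) and (ii).

The first inequality in (iii) holds because $|v'|\le1$ by \eqref{flow}. For the second one, let $g$ be the truncation of $f$ at the levels $\pm ht/2$. Then $\|g-\overline g\|_\infty\le ht$, so $e^{t\Delta_1^m}g=\overline g=\overline{g-f}$. By the contraction property, $\|v(t)\|_p\le\|f-g\|_p+\|\overline{g-f}\|_p\le2\|f-g\|_p$.
\end{proof}

Corollary \ref{cheeger} has the same hypothesis as \cite[Theorem 4.3]{MST}. It replaces the rate $O(1/t)$ in $L^1$ given there by $o(1/t)$ for data in $L^2$, and by extinction for bounded data.

\section{The Extinction Time in Finite Weighted Graphs}\label{sec3}

The Cheeger constant of a weighted graph with $n$ vertices can be arbitrarily small. Let us see that, nevertheless, the ratio $T^*(u_0)/\|f\|_{m,*}$ is bounded in terms of $n$ alone. The graph structure plays no role in this fact.

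\begin{theorem}\label{norm}
Let $H$ be a Euclidean space of dimension $k$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Let $J$ be any norm on $H$, and let $\|f\|_*:=\sup\{\langle f,\psi\rangle:J(\psi)\le1\}$. Then the solution of $v'+\partial J(v)\ni0$, $v(0)=f$, satisfies
$$v(t)=0\quad\hbox{for all }t\ge(2^k-1)\|f\|_* .$$
\end{theorem}

\begin{proof}
We may assume that $N:=\|f\|_*>0$. Since $J$ is a norm, the inclusion $-v'\in\partial J(v)$ means that $\langle v',v\rangle=-J(v)$ and $|\langle v',\psi\rangle|\le J(\psi)$ for all $\psi\in H$. Consider
$$y(\tau):=\frac{v(t)}{N+t},\qquad\tau:=\log\Big(1+\frac tN\Big).$$
Then $\frac{dy}{d\tau}=v'(t)-y$, and
\begin{equation}\label{y}
|\langle y,\psi\rangle|\le J(\psi)\quad\hbox{for all }\psi\in H,\qquad\frac12\frac{d}{d\tau}|y|^2=-J(y)-|y|^2 .
\end{equation}
In particular, $|y|$ is nonincreasing. We have to prove that $y(k\log2)=0$.

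Choose an orthonormal basis $e_1,\dots,e_k$ successively, so that $e_j$ minimizes $J$ among the unit vectors orthogonal to $e_1,\dots,e_{j-1}$. Set
$$L_j:=J(e_j)>0,\qquad r_0:=0,\qquad r_j:=(L_1^2+\dots+L_j^2)^{1/2}.$$
By \eqref{y}, $|\langle y,e_i\rangle|\le L_i$ at all times, so $|y(0)|\le r_k$. Therefore, it is enough to show that, for $1\le j\le k$ and $\tau_0\ge0$,
\begin{equation}\label{step}
|y(\tau_0)|\le r_j\ \Longrightarrow\ |y(\tau_0+\log2)|\le r_{j-1}.
\end{equation}

Suppose that \eqref{step} fails. Then $\xi:=(|y|^2-r_{j-1}^2)^{1/2}$ is positive on the closed interval $[\tau_0,\tau_0+\log2]$, and $\xi(\tau_0)\le L_j$. Write $y=y_1+y_2$, with $y_1:=\sum_{i<j}\langle y,e_i\rangle e_i$. We have
$$|y_1|\le r_{j-1},\qquad J(y_1)\le\sum_{i<j}|\langle y,e_i\rangle|L_i\le r_{j-1}^2 .$$
The first inequality gives $|y_2|\ge\xi$, and the choice of $e_j$ gives $J(y_2)\ge L_j|y_2|$. Consequently,
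$$J(y)\ge J(y_2)-J(y_1)\ge L_j\xi-r_{j-1}^2 .$$
When we insert this into \eqref{y}, the terms $r_{j-1}^2$ cancel:
$$\xi\,\frac{d\xi}{d\tau}=-J(y)-\xi^2-r_{j-1}^2\le-L_j\xi-\xi^2 .$$
Thus $e^\tau(\xi+L_j)$ is nonincreasing on the interval, and
$$\xi(\tau_0+\log2)+L_j\le\tfrac12\big(\xi(\tau_0)+L_j\big)\le L_j .$$
This contradicts the positivity of $\xi$.
\end{proof}

Theorem \ref{norm} applies to any seminorm, after restricting it to the orthogonal complement of its kernel. It covers, for instance, the isotropic discrete total variation. For $TV_m$ we get the following result.

\begin{corollary}\label{graphs}
Let $G$ be a connected weighted graph with $n\ge2$ vertices. Then, for every $u_0$,
$$\|u_0-\overline{u_0}\|_{m,*}\le T^*(u_0)\le(2^{n-1}-1)\,\|u_0-\overline{u_0}\|_{m,*}.$$
If $G$ has $E$ edges, all of weight $1$, then $2^{n-1}$ can be replaced by $\min\{n,2\sqrt E\}$.
\end{corollary}

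\begin{proof}
The functions with zero mean form a subspace $H$ of $L^2(X,\nu)$ of dimension $n-1$, on which $J=TV_m$ is a norm. The function $v(t)$ stays in $H$ and solves $v'+\partial J(v)\ni0$ there, so Theorem \ref{norm} applies.

If the weights are equal to $1$, then $1\le P_m(A)\le\min\{n^2/4,E\}$ for all nontrivial $A$. By Lemma \ref{boundsM} and \eqref{sets},
$$M(f)\le\tfrac12\|f\|_1=\int_{\{f>0\}}f\,d\nu\le\min\{n^2/4,E\}\,\|f\|_{m,*},$$
and we conclude by \eqref{TNM}.
\end{proof}

\section{Optimality of the Estimates}\label{sec4}

\subsection{Explicit Solutions in Weighted Paths}
In the solutions that we construct, the $j$-th edge carries mass in the wrong direction, at full speed, up to a time $s_j-1$. Afterwards it has to bring all this mass back.

Let $k\in\{1,2,\dots\}\cup\{\infty\}$. Consider the path with vertices $x_0,x_1,\dots,x_k$ (a half-line if $k=\infty$), in which the edge between $x_{j-1}$ and $x_j$ has weight $w_j$, with $w_1>w_2>\dots>0$. We set $w_0:=0$ and, if $k<\infty$, $w_{k+1}:=0$. By placing a suitable loop at $x_j$ we may prescribe any value $\nu_j:=\nu(\{x_j\})\ge w_j+w_{j+1}$. We assume that $\sum_j\nu_j<\infty$. For $j\ge1$, let
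$$a_j:=\frac{w_j-w_{j+1}}{\nu_j},\qquad b_j:=\frac{w_j+w_{j+1}}{\nu_j},$$
so that $0<a_j\le b_j\le1$, and let $a_{k+1}:=0$ if $k<\infty$. We assume that
\begin{equation}\label{cross}
b_{j+1}\le a_j\quad\hbox{for }1\le j<k .
\end{equation}
In particular, $(a_j)$ is nonincreasing. Define the nondecreasing sequence
\begin{equation}\label{times}
s_1:=1,\qquad s_{j+1}:=\frac{a_j+b_j}{a_{j+1}+b_j}\,s_j,
\end{equation}
and $S:=\sup_js_j$. If $k<\infty$, then $a_k=b_k$ and $S=s_{k+1}=2s_k$.

\begin{proposition}\label{path}
Let $f(x_0):=-w_1/\nu_0$ and $f(x_j):=a_j$ for $j\ge1$. Then $f$ has zero mean, $\|f\|_{m,*}=1$ and $T^*(f)\ge S-1$, with equality if $k<\infty$. Moreover, $v(t)=e^{t\Delta_1^m}f$ satisfies, for every finite $j$ with $1\le j\le k$,
\begin{equation}\label{lower}
\|v(s_j-1)\|_\infty\ge a_js_j,\qquad\|v(s_j-1)\|_1\ge2w_js_j .
\end{equation}
\end{proposition}

\begin{proof}
For bounded $\psi$, summation by parts gives
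$$\int_Xf\psi\,d\nu=\sum_{j\ge1}w_j\big(\psi(x_j)-\psi(x_{j-1})\big)\le TV_m(\psi),$$
with equality if $\psi$ is nondecreasing. Hence $f$ has zero mean and, by \eqref{sets}, $\|f\|_{m,*}=1$.

We use the variable $s=1+t$. Writing $g_j=\g_t(x_{j-1},x_j)$, equation \eqref{flow} for a function $V_j(s)=V(s)(x_j)$ reads
\begin{equation}\label{system}
\nu_jV_j'=w_{j+1}g_{j+1}-w_jg_j\quad(j\ge0),\qquad g_j\in{\rm sign}(V_j-V_{j-1})\quad(j\ge1).
\end{equation}

For $j\ge1$, let $\varphi_j$ be the continuous function on $[1,\infty)$ which equals $a_js$ on $[1,s_j]$, has slope $-b_j$ on $[s_j,s_{j+1}]$, and has slope $-a_j$ on $[s_{j+1},\infty)$. By \eqref{times}, $\varphi_j(s_{j+1})=a_{j+1}s_{j+1}$. Thus $\varphi_j\ge0$ on $[1,s_{j+1}]$, and $\varphi_j>0$ on $[1,s_{j+1})$. Using \eqref{cross} for the second inequality, we also get
\begin{equation}\label{order}
\varphi_j\ge\varphi_{j+1}\ \hbox{ on }[1,s_{j+1}],\qquad\varphi_j\le\varphi_{j+1}\ \hbox{ on }[s_{j+1},\infty),\qquad1\le j<k .
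\end{equation}
Let $\beta(s)$ be the solution of
$$\nu_0\beta+\sum_{j\ge1}\nu_j\max\{\varphi_j(s),\beta\}=0 .$$
The left hand side is Lipschitz in $(s,\beta)$ and increases in $\beta$ with slope at least $\nu_0$, so $\beta$ is well defined and Lipschitz. For $s<S$ some $\varphi_j(s)$ is positive, hence $\beta(s)<0$. Set
$$V_0:=\beta,\qquad V_j:=\max\{\varphi_j,\beta\}\quad(j\ge1).$$
Then $V$ is Lipschitz with values in $L^2(X,\nu)$, has zero mean, and $V(1)=f$. Let us check \eqref{system} for a.e. $s\in(1,S)$.

If $\varphi_j(s)\le\beta(s)$, then $\varphi_j(s)<0$, so $s>s_{j+1}$. Hence there is a largest such index $i<k$; we take $i=0$ if there is none. In both cases $s>s_{i+1}$. By \eqref{order}, $V_j(s)=\beta(s)$ for $j\le i$, while $V_j(s)=\varphi_j(s)>\beta(s)$ for $j>i$. Two Lipschitz functions have the same derivative a.e. on the set where they coincide. So, discarding a null set of times which includes all the $s_j$, we have $V_j'=\beta'$ for $j\le i$ and $V_j'=\varphi_j'$ for $j>i$.

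For $j>i$, take $g_j:=-1$ if $s<s_j$ and $g_j:=1$ if $s>s_j$. The equations with $j>i$ hold by the definition of the slopes of $\varphi_j$. The sign conditions hold for $j>i+1$ by \eqref{order}, and for $j=i+1$ because $g_{i+1}=1$ and $V_{i+1}>V_i$. Let $\mu_j:=\nu_0+\dots+\nu_j$. Adding the equations with $j>i$ and using that $V$ has zero mean, we find $\mu_i\beta'=w_{i+1}$. Therefore the equations with $j\le i$ hold for
$$g_j:=\frac{w_{i+1}\,\mu_{j-1}}{w_j\,\mu_i}\in[0,1]\subset{\rm sign}(0),\qquad1\le j\le i .$$

By uniqueness, $v(t)=V(1+t)$ for $t<S-1$. Since $\beta<0$ on $[1,S)$, we have $T^*(f)\ge S-1$. If $k<\infty$, then $\varphi_j(S)\le\varphi_k(S)=0$ for all $j$, so $\beta(S)=0$ and $V(S)=0$. Finally, $V_l(s_j)=a_ls_j$ for all $l\ge j$, and $\sum_{l\ge j}\nu_la_l=w_j$. As $V$ has zero mean, \eqref{lower} follows.
\end{proof}

\begin{example}\label{geometric}
Let $\varepsilon,\gamma,a\in(0,1)$ satisfy
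\begin{equation}\label{admissible}
\max\{a,\gamma\}\le\frac{1-\varepsilon}{1+\varepsilon},
\end{equation}
and also $\varepsilon<\gamma$ if $k=\infty$. For the indices $1\le j\le k$ take
$$w_j:=\varepsilon^{j-1},\qquad\nu_j:=\frac{w_j-w_{j+1}}{a\gamma^{j-1}},\qquad\hbox{and let}\quad\nu_0:=2\sum_{j\ge1}\nu_j .$$
Then $a_j=a\gamma^{j-1}$ and $b_j\le\frac{1+\varepsilon}{1-\varepsilon}a_j$, with equality for $j<k$. So \eqref{admissible} guarantees both $\nu_j\ge w_j+w_{j+1}$ and \eqref{cross}. The datum of Proposition \ref{path} has $\|f\|_\infty=a$ and $\|f\|_1=2$, and \eqref{times} gives
$$s_j=q^{j-1}\quad(1\le j\le k),\qquad q:=\frac{2}{2-(1-\varepsilon)(1-\gamma)}\in(1,2).$$
Suppose that $k<\infty$. A set $A$ with $\nu(A)\le\nu(X)/2$ does not contain $x_0$, thus $P_m(A)\ge\int_Af\,d\nu\ge a_k\nu(A)$, with equality for $A=\{x_k\}$. Consequently,
\begin{equation}\label{values}
\|f\|_{m,*}=1,\qquad h=a\gamma^{k-1},\qquad T^*(f)=2q^{k-1}-1 .
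\end{equation}
\end{example}

\subsection{The Best Constants}

\begin{theorem}\label{sharp}
In (i)--(iii), the data $f$ have zero mean and $\|f\|_{m,*}=1$.

\noindent (i) For $n\ge2$, the supremum of $T^*(f)$ over all connected weighted graphs with $n$ vertices and all data is $2^{n-1}-1$. In particular, Theorem \ref{norm} is optimal in every dimension.

\noindent (ii) For $0<h<a<1$, the supremum of $T^*(f)$ over all spaces with Cheeger constant $h$ and all data with $\|f\|_\infty=a$ is $2\sqrt{a/h}-1$. Without the condition on $\|f\|_\infty$, it is $2/\sqrt h-1$.

\noindent (iii) For $t>0$ and $p\in\{1,\infty\}$, the supremum of $\|e^{t\Delta_1^m}f\|_p/\|f\|_p$ over all spaces and all data is $1/(1+t)$.

\noindent (iv) There are a connected locally finite weighted graph of finite measure and a bounded $f$ with zero mean such that $\|f\|_{m,*}=1$ and $T^*(f)=\infty$.
\end{theorem}

\begin{proof}
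The upper bounds are \eqref{main3}, \eqref{main2} and \eqref{main1}. For the rest we use Example \ref{geometric}.

(i) Take $k=n-1$ and $a=\gamma=\varepsilon\to0$. Then $q\to2$, and $T^*(f)\to2^{n-1}-1$ by \eqref{values}.

(ii) For $k\ge2$, take $\gamma:=(h/a)^{1/(k-1)}$. Condition \eqref{admissible} holds for small $\varepsilon$, and the Cheeger constant is exactly $h$. Letting $\varepsilon\to0$,
$$1+T^*(f)\to2\Big(\frac{2}{1+(h/a)^{1/(k-1)}}\Big)^{k-1},$$
and this quantity tends to $2\sqrt{a/h}$ as $k\to\infty$. For the last assertion, let $a\to1$.

(iii) Take $k$ so large that $q:=(1+t)^{1/(k-1)}<2$, and choose $\varepsilon,\gamma$ with $(1-\varepsilon)(1-\gamma)=2-2/q$ and $a=\gamma$. Then $s_k=1+t$. Condition \eqref{admissible} becomes $(1+\varepsilon)(1+\gamma)\le2$. It holds when one of the two parameters is small enough, and the other one tends to $2/q-1$ as the first one tends to $0$. By \eqref{lower},
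$$\frac{\|v(t)\|_\infty}{\|f\|_\infty}\ge(\gamma q)^{k-1},\qquad\frac{\|v(t)\|_1}{\|f\|_1}\ge(\varepsilon q)^{k-1}.$$
Letting $\varepsilon\to0$ if $p=\infty$, and $\gamma\to0$ if $p=1$, we see that the supremum is at least $(2-q)^{k-1}$. This tends to $1/(1+t)$ as $k\to\infty$.

(iv) Take $k=\infty$, $\varepsilon=1/4$ and $a=\gamma=1/2$. Since $q>1$, we have $S=\infty$.
\end{proof}

For $h=1$ the two ends of \eqref{main2} coincide, so the constant is optimal in this case too.

\subsection{Graphs without Loops}
The paths above have loops and very unequal weights. Let us see that neither feature is needed for $T^*(f)/\|f\|_{m,*}$ to be large.

In the next example each vertex $x_j$ of a path is replaced by a block of vertices of total measure $\nu_j$, consecutive blocks being joined by edges of total weight $w_j$. We regard $f$ and $V$ as functions which are constant on the blocks, and we keep the values $g_j$ on the edges between blocks. Then $V$ is still a solution, provided that the first equation in \eqref{flow} can be satisfied with values in $[-1,1]$ on the edges inside the blocks. The same extension shows that $\|f\|_{m,*}\le1$, since $\nu_jf(x_j)=w_{j+1}g_{j+1}-w_jg_j$ with all $g_j=-1$.

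\begin{example}
(1) In Example \ref{geometric}, replace each loop by an edge of half its weight leading to a new vertex $x_j'$. The value required on this edge is $\g_t(x_j',x_j)=V_j'$ for the solution and $f(x_j)$ for the datum, and both lie in $[-1,1]$. Hence there are weighted trees without loops, with at most $2n$ vertices, in which $T^*(f)/\|f\|_{m,*}$ exceeds any given number smaller than $2^{n-1}-1$.

\noindent (2) Let $2\le k<\infty$. We construct a tree with all weights equal to $1$ and all degrees at most $3$. Block $k$ is a path with $2\cdot3^k$ vertices. For $1\le j<k$, block $j$ consists of $2^{k-j-1}$ paths with $2\cdot3^j-1$ vertices each. Block $0$ consists of $2^{k-1}$ single vertices. Join one end of block $k$ to the centre of the path of block $k-1$. For $1\le j<k$, join the ends of the paths of block $j$ bijectively to the centres of the components of block $j-1$.

Then $w_j=2^{k-j}$, and each component of block $j\ge1$ has measure $\sigma_j:=4\cdot3^j-1$. Thus $a_j=1/\sigma_j$, $b_j=3a_j$ for $j<k$, and $a_{j+1}\le a_j/3$, so \eqref{cross} holds. Consider an edge inside a path of block $j$, $1\le j<k$, oriented towards the centre. Let $\sigma\le\sigma_j/2$ be the measure of the part of the path that it separates from the centre. Since $\sigma_jV_j'=g_{j+1}-2g_j$, the value required on this edge is
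$$g_j+\sigma V_j'=\Big(1-\frac{2\sigma}{\sigma_j}\Big)g_j+\frac{\sigma}{\sigma_j}\,g_{j+1}\in[-1,1].$$
In block $k$ the required value is $(1-\sigma/\sigma_k)g_k\in[-1,1]$, with $\sigma$ measured from the attached end. Now \eqref{times} gives $s_{j+1}\ge\frac65s_j$ for $j<k$, and the tree has $n\le5\cdot3^k$ vertices. Therefore, for an absolute constant $c>0$,
$$\frac{T^*(f)}{\|f\|_{m,*}}\ge2\Big(\frac65\Big)^{k-1}-1\ge c\,n^{\alpha},\qquad\alpha:=\frac{\log(6/5)}{\log3}>0.16 .$$
\end{example}

Together with Corollary \ref{graphs}, this shows that the largest ratio grows exponentially in $n$ for weighted graphs without loops, and that it lies between two powers of $n$ for unweighted graphs. We do not determine the best constants within these two subclasses, nor the best constant when $n$ and $h$ are prescribed simultaneously.

\end{document}
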